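\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\Er}{E_{\vec{r}}}

\title{Determinants and the Gradient Flow to Parseval Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
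The total frame energy of a matrix vanishes exactly when its columns form a Parseval frame with prescribed norms. Caine, Needham, and Shonkwiler used geometric invariant theory to show that the negative gradient flow of this energy takes every full spark matrix to such a frame, provided the prescribed squared norms are admissible and rational. We give a proof of their theorem that fits on a page. Each maximal minor satisfies a scalar linear differential equation along the flow, and if the limit had positive energy, then one of these minors would grow exponentially on a bounded trajectory. The argument needs no group action and no classification of critical points. It treats real and complex frames together and removes the rationality hypothesis. We also extend it to the exact set of initial matrices for which the conclusion holds, and give a variant that proves the existence of the limit from scratch.
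\end{abstract}

\section{Introduction}

Let $\K$ be $\R$ or $\C$. Vectors $f_1,\dots,f_n \in \K^d$ form a \emph{Parseval frame} if every $v \in \K^d$ is recovered from its inner products with them by the formula
\[
    v = \sum_{i=1}^n \langle v, f_i\rangle f_i .
\]
When $n>d$ these inner products are redundant, which protects a signal against noise and erasures; see~\cite{Waldron}. Applications often dictate the lengths of the $f_i$ as well, and one would like to meet both requirements by local optimization. The model result is due to Benedetto and Fickus~\cite{BF}, who showed that every local minimum of the frame potential on unit norm configurations is global. Caine, Needham, and Shonkwiler~\cite{CNS} introduced an unconstrained counterpart, the \emph{total frame energy}. Their main theorem says that, for admissible rational squared norms, its negative gradient flow carries each full spark matrix to a Parseval frame with those norms.

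\paragraph{A short proof of convergence (Theorem~\ref{thm:main}).}

The proof in~\cite{CNS} follows a strategy developed in~\cite{MNSV,NS}. It builds an algebraic group action out of the prescribed norms, uses the Hilbert--Mumford criterion to show that full spark frames are semistable, and shows that semistability survives the flow and its limit. It then classifies the critical points and destabilizes the non-minimizing ones. The recent treatment of a related flow on the Grassmannian~\cite{BKNS} also goes through semistability, by way of the Kempf--Ness theorem and the Kirwan--Ness stratification.

We replace these steps with two identities and the sorting of $n$ real numbers. The first identity gives the exponential growth rate of each $d\times d$ minor along the flow. The second implies that, at a critical point, the largest of these rates is at least four times the energy. A nonzero minor cannot grow exponentially on a bounded trajectory, so the limiting energy is zero. Rationality never enters, so we obtain the extension to all admissible norms that was proposed in~\cite[Section~5]{CNS}.

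Maximal minors are a familiar tool in the static problem of rescaling a frame to be Parseval with given norms, where they go back to Barthe~\cite{Barthe}; see also~\cite{CLL,Forster} for that problem. The closest dynamical argument we know is that of Kwok, Lau, Lee, and Ramachandran~\cite{KLLR}. They control a similar flow toward equal norm frames using Gurvits's capacity, which is an infimum of determinants. The point here is that a single minor is enough.

\paragraph{Refinements (Propositions~\ref{prop:basin} and~\ref{prop:rate}).}

It is shown in~\cite{CNS} that full spark can be weakened to a rank condition equivalent to semistability. We recover this, for all admissible norms, by choosing the minor greedily. Also, like~\cite{CNS}, our short proof quotes \L{}ojasiewicz's theorem for the existence of the limit. That is its only outside input, and it says nothing about which critical point is reached. We show how to do without it, obtaining a proof that uses only calculus and linear algebra and comes with a rate of convergence.

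\paragraph{Outline of the paper.}

Section~\ref{sec:energy} sets up notation and states the theorem. Section~\ref{sec:proof} contains the whole proof. The refinements, on which that proof does not depend, are in Section~\ref{sec:refinements}, and Section~\ref{sec:discussion} comments on the scope of the method.

\section{The Total Frame Energy}\label{sec:energy}

\subsection{Background and Notation}

Fix $n \geq d \geq 1$ and put $[n] = \{1,\dots,n\}$. The columns of $F \in \K^{d\times n}$ are denoted $f_1,\dots,f_n$, and $F_J$ is the submatrix with columns indexed by $J \subset [n]$. The matrix $F$ is \emph{full spark} if $\det F_J \neq 0$ whenever $|J|=d$. Norms and gradients of matrices are taken with respect to the real inner product $\langle X,Y\rangle = \operatorname{Re}\tr(X^\ast Y)$.

For a vector $\vec r \in \R_+^n$ of positive numbers, let
\[
    \PF_d(\vec r) \coloneqq \left\{F \in \K^{d\times n} : FF^\ast = \Id_d \text{ and } \|f_i\|^2 = r_i \text{ for all } i\right\}.
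\]

\begin{definition}
    The vector $\vec r \in \R_+^n$ is \emph{admissible} if $\sum_i r_i = d$ and $r_i \leq 1$ for all $i$.
\end{definition}

In~\cite{CNS} the second condition is that the $k$ largest entries sum to at most $k$ for $1 \leq k \leq d-1$. Given $\sum_i r_i = d$, the two formulations are equivalent.

\begin{definition}[\cite{CNS}]
    The \emph{total frame energy} of $F \in \K^{d\times n}$ is
    \[
        \Er(F) \coloneqq \|FF^\ast - \Id_d\|^2 + \frac14 \sum_{i=1}^n \left(\frac{\|f_i\|^2}{r_i} - 1\right)^2 .
    \]
\end{definition}

Its zero set is $\PF_d(\vec r)$.

\subsection{The Gradient Flow}

Throughout, $F(t)$ denotes the solution of
\begin{equation}\label{eq:flow}
    F(0) = F_0, \qquad \dot F(t) = -\nabla \Er(F(t)).
\end{equation}
The energy is nonincreasing along~\eqref{eq:flow}, and a bound on the energy bounds each $\|f_i\|$. Hence $F(t)$ is bounded and is defined for all $t \geq 0$.

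\begin{thm}\label{thm:main}
    Let $\vec r \in \R_+^n$ be admissible and let $F_0 \in \K^{d\times n}$ be full spark. Then $F(t)$ converges to an element of $\PF_d(\vec r)$ as $t \to \infty$.
\end{thm}

For $\vec r \in \Q_+^n$ this is~\cite[Theorem~2.8]{CNS}.

\L{}ojasiewicz's theorem~\cite{Loj} states that a bounded forward trajectory of the negative gradient flow of a real analytic function on Euclidean space converges to a critical point. Since $\Er$ is a polynomial, for every $F_0$ the limit $F_\infty \coloneqq \lim_{t\to\infty} F(t)$ exists and satisfies $\nabla \Er(F_\infty) = 0$. Our task is to show that $\Er(F_\infty) = 0$.

As in~\cite{CNS}, the theorem has a consequence of Benedetto--Fickus type, which now holds for irrational $\vec r$ too.

\begin{cor}
    If $\vec r \in \R_+^n$ is admissible, then every local minimum of $\Er$ lies in $\PF_d(\vec r)$.
\end{cor}

\begin{proof}
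    A local minimum $G$ of a real analytic function is a stable equilibrium~\cite[Theorem~3]{AK}: for each $\delta>0$, negative gradient trajectories starting close enough to $G$ stay within $\delta$ of it. Full spark matrices are dense, so Theorem~\ref{thm:main} gives zeros of $\Er$ arbitrarily close to $G$. Thus $\Er(G)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two Identities}

To $F \in \K^{d\times n}$ we associate the residuals
\[
    A \coloneqq 4(FF^\ast - \Id_d), \qquad b_i \coloneqq \frac{\|f_i\|^2 - r_i}{r_i^2}, \qquad B \coloneqq \diag(b_1,\dots,b_n).
\]
The matrix $A$ is self-adjoint and the $b_i$ are real. Rewriting the definition of the energy and differentiating it give
\begin{equation}\label{eq:gradient}
    4\Er(F) = \tfrac14\|A\|^2 + \sum_i r_i^2 b_i^2, \qquad \nabla\Er(F) = AF + FB.
\end{equation}

\begin{lem}\label{lem:identities}
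    For $J \subset [n]$ with $|J|=d$, let $c_J(F) \coloneqq \tr A + \sum_{j\in J} b_j$. Along the flow~\eqref{eq:flow},
    \begin{equation}\label{eq:minor}
        \det F(t)_J = \det (F_0)_J \cdot \exp\left(-\int_0^t c_J(F(s))\,ds\right).
    \end{equation}
    Moreover, every $F \in \K^{d\times n}$ satisfies
    \begin{equation}\label{eq:radial}
        \langle \nabla\Er(F), F\rangle = 4\Er(F) + \tr A + \sum_i r_i b_i .
    \end{equation}
\end{lem}

\begin{proof}
    By~\eqref{eq:gradient}, the square matrix $X = F(t)_J$ satisfies $\dot X = -AX - X\diag(b_j)_{j\in J}$. Jacobi's formula and the identity $X\adj(X) = \adj(X)X = (\det X)\Id_d$ give
    \[
        \frac{d}{dt}\det X = \tr\big(\adj(X)\dot X\big) = -c_J(F(t))\det X,
    \]
    which integrates to~\eqref{eq:minor}. For~\eqref{eq:radial}, substitute $FF^\ast = \Id_d + \frac14 A$ and $\|f_i\|^2 = r_i + r_i^2 b_i$ into
    \[
        \langle AF + FB, F\rangle = \tr(AFF^\ast) + \sum_i b_i\|f_i\|^2
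    \]
    and compare with~\eqref{eq:gradient}.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Evaluate $A$ and the $b_i$ at $F_\infty$. Let $J$ index the $d$ smallest of the $b_i$, breaking ties arbitrarily, and let $\beta = \max_{j\in J} b_j$. Since $\sum_i r_i = d$ and $0 < r_i \leq 1$,
    \begin{equation}\label{eq:sort}
        \sum_i r_i b_i - \sum_{j\in J} b_j = \sum_{i\notin J} r_i(b_i - \beta) + \sum_{j\in J}(1-r_j)(\beta - b_j) \geq 0 .
    \end{equation}
    Since $\nabla\Er(F_\infty) = 0$, it follows from~\eqref{eq:radial} that
    \[
        \lim_{t\to\infty} c_J(F(t)) = c_J(F_\infty) \leq \tr A + \sum_i r_i b_i = -4\Er(F_\infty).
    \]
    Now $\det(F_0)_J \neq 0$ because $F_0$ is full spark. If $\Er(F_\infty)$ were positive, then~\eqref{eq:minor} would force $|\det F(t)_J| \to \infty$, which is impossible because $F(t)$ is bounded. So $\Er(F_\infty) = 0$, that is, $F_\infty \in \PF_d(\vec r)$.
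\end{proof}

\section{Refinements}\label{sec:refinements}

In this section $\vec r \in \R_+^n$ is always admissible.

\subsection{The Set of Matrices That Flow to Parseval Frames}

The proof above used only one nonzero minor satisfying~\eqref{eq:sort}. Edmonds's greedy algorithm~\cite{Edmonds} finds such a minor under a weaker hypothesis, which turns out to be necessary as well.

\begin{prop}\label{prop:basin}
    For $F_0 \in \K^{d\times n}$, the limit $F_\infty$ lies in $\PF_d(\vec r)$ if and only if
    \begin{equation}\label{eq:rank}
        \sum_{i\in I} r_i \leq \rank (F_0)_I \qquad \text{for all } I \subset [n].
    \end{equation}
\end{prop}

Condition~\eqref{eq:rank} is familiar from the static rescaling problem~\cite{CLL}. For rational $\vec r$ it is the description of semistability in~\cite[Theorem~4.1]{CNS}, so the proposition covers the semistable form of the main theorem of that paper.

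\begin{proof}
    Assume~\eqref{eq:rank}. Relabel the columns so that $b_1 \leq \dots \leq b_n$ at $F_\infty$. Let $\rho_m$ be the rank of the first $m$ columns of $F_0$, so that $\rho_0 = 0$ and, by~\eqref{eq:rank}, $\rho_n = d$. The columns of $F_0$ indexed by $J = \{m : \rho_m > \rho_{m-1}\}$ form a basis, so $\det(F_0)_J \neq 0$. Summation by parts gives
    \[
        \sum_i r_i b_i - \sum_{j\in J} b_j = \sum_{m=1}^{n-1} (b_{m+1} - b_m)\Big(\rho_m - \sum_{i\leq m} r_i\Big) \geq 0 .
    \]
    With this in place of~\eqref{eq:sort}, the proof of Theorem~\ref{thm:main} applies unchanged.

    Conversely, suppose $F_\infty \in \PF_d(\vec r)$. With $A$ and $B$ evaluated along the flow, solve $\dot L = -AL$ and $\dot D = -DB$ with $L(0) = \Id_d$ and $D(0) = \Id_n$. Then $D(t)$ is diagonal. Also $F(t) = L(t)F_0D(t)$, since both sides solve the linear equation $\dot X = -AX - XB$ with $X(0) = F_0$. Hence $\rank F(t)_I \leq \rank(F_0)_I$, and the same bound holds for the limit $Y = (F_\infty)_I$. Since $YY^\ast \preceq F_\infty F_\infty^\ast = \Id_d$, we get $\sum_{i\in I} r_i = \tr(YY^\ast) \leq \rank Y \leq \rank(F_0)_I$.
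\end{proof}

\subsection{Convergence Without \L{}ojasiewicz's Theorem}

We now prove Theorem~\ref{thm:main} from Lemma~\ref{lem:identities} without assuming that the limit exists. The first step is to average over the minors rather than select one.

\begin{lem}\label{lem:decay}
    If $F_0$ is full spark, then $\Er(F(t)) \to 0$.
\end{lem}

\begin{proof}
    The vector $\vec r$ lies in the polytope $\{x \in [0,1]^n : \sum_i x_i = d\}$. A point of this polytope with one non-integer coordinate has at least two, and so is not a vertex. Therefore $\vec r = \sum_{|J|=d} p_J \mathbf{1}_J$ is a convex combination of indicator vectors, and $\sum_J p_J c_J = \tr A + \sum_i r_i b_i$. By~\eqref{eq:minor}, no maximal minor vanishes along the flow, so we may define
    \[
        \Psi(t) \coloneqq \tfrac12\|F(t)\|^2 - \sum_J p_J \log|\det F(t)_J| .
    \]
    By Lemma~\ref{lem:identities}, $\dot\Psi = -\langle\nabla\Er(F),F\rangle + \sum_J p_J c_J(F) = -4\Er(F)$. Since $F(t)$ is bounded, $\Psi$ is bounded below. Thus the nonnegative, nonincreasing function $\Er(F(t))$ is integrable on $[0,\infty)$, and so tends to zero.
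\end{proof}

The function $\Psi$ is an explicit form of the Kempf--Ness function~\cite{KN} along the trajectory, and $\dot\Psi = -4\Er$ reflects a general property of such functions~\cite{GRS}. The analysis in~\cite{KLLR} rests on a similar identity.

The second step is a gradient inequality. Inequalities with this exponent are known for squared momentum maps of linear actions, by work of Neeman~\cite{Neeman} and Fisher~\cite[Theorem~4.7]{Fisher}. We begin by diagonalizing, as in~\cite{Fisher}. In our case a pigeonhole argument then finishes the proof.

\begin{lem}\label{lem:gradient inequality}
    There are $\epsilon,\kappa > 0$ such that $\|\nabla\Er(F)\| \geq \kappa\,\Er(F)^{3/4}$ whenever $\Er(F) \leq \epsilon$.
\end{lem}

\begin{proof}
    Both sides are unchanged when $F$ is multiplied on the left by an orthogonal or unitary matrix, so assume $A = \diag(a_1,\dots,a_d)$. The numbers $w_{ki} = |F_{ki}|^2$ satisfy
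    \[
        \sum_i w_{ki} = 1 + \tfrac14 a_k, \qquad \sum_k w_{ki} = r_i + r_i^2 b_i, \qquad \|\nabla\Er(F)\|^2 = \sum_{k,i}(a_k + b_i)^2 w_{ki}.
    \]
    Let $M$ be the largest of the $|a_k|$ and $|b_i|$; we may assume $M > 0$. Put $\lambda = \min\{\frac14, r_1^2,\dots,r_n^2\}$ and $\Lambda = \frac d4 + \sum_i r_i^2$. By~\eqref{eq:gradient},
    \begin{equation}\label{eq:M}
        \lambda M^2 \leq 4\Er(F) \leq \Lambda M^2 .
    \end{equation}
    Let $\gamma$ be the least nonzero value of $|m - \sum_{i\in I} r_i|$ over $m \in \{0,\dots,d\}$ and $I \subset [n]$. Using~\eqref{eq:M}, choose $\epsilon$ so that $\Er(F) \leq \epsilon$ implies $2\Lambda M \leq \gamma$.

    Choose a sign $\sigma$ so that $M$ is one of the $N = d+n$ numbers $\sigma a_k$, $-\sigma b_i$. Some interval $(u,v) \subset (0,M)$ of length at least $M/N$ contains none of these numbers. Let $K = \{k : \sigma a_k \geq v\}$ and $I = \{i : -\sigma b_i \geq v\}$, and subtract the column sums over $I$ from the row sums over $K$:
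    \[
        \Delta \coloneqq \sum_{k\in K,\, i\notin I} w_{ki} - \sum_{k\notin K,\, i\in I} w_{ki}
        = \Big(|K| - \sum_{i\in I} r_i\Big) + \sigma\Big(\tfrac14\sum_{k\in K}|a_k| + \sum_{i\in I} r_i^2|b_i|\Big).
    \]
    The second bracket lies in $[\lambda M, \Lambda M]$. The first is either zero or at least $\gamma \geq 2\Lambda M$ in absolute value. In both cases $|\Delta| \geq \lambda M$. For each $w_{ki}$ appearing in $\Delta$, the numbers $\sigma a_k$ and $-\sigma b_i$ lie on opposite sides of $(u,v)$, so $|a_k + b_i| \geq M/N$. Hence
    \[
        \|\nabla\Er(F)\|^2 \geq (M/N)^2\,|\Delta| \geq \lambda M^3/N^2,
    \]
    and the upper bound in~\eqref{eq:M} gives the claim.
\end{proof}

The standard finite length argument now gives Theorem~\ref{thm:main} again, with a rate.

\begin{prop}\label{prop:rate}
    If $F_0$ is full spark, then $F(t)$ converges to some $F_\infty \in \PF_d(\vec r)$, with $\Er(F(t)) = O(t^{-2})$ and $\|F(t) - F_\infty\| = O(t^{-1/2})$.
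\end{prop}

\begin{proof}
    Let $e(t) = \Er(F(t))$, so that $\dot e = -\|\dot F\|^2$. If $e$ ever vanishes, the flow is stationary from then on, so assume $e > 0$. By Lemmas~\ref{lem:decay} and~\ref{lem:gradient inequality}, for all large $t$ we have $\|\dot F\| \geq \kappa e^{3/4}$, and therefore
    \[
        \frac{d}{dt} e^{-1/2} \geq \frac{\kappa^2}{2}, \qquad -\frac{d}{dt} e^{1/4} \geq \frac{\kappa}{4}\|\dot F\| .
    \]
    The first inequality gives $e(t) = O(t^{-2})$. The second gives $\int_t^\infty \|\dot F\|\,ds \leq \frac4\kappa e(t)^{1/4} = O(t^{-1/2})$. So $F(t)$ converges at the stated rate, and its limit has zero energy.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Lemma~\ref{lem:decay} shows why rationality could be dropped. For rational $\vec r$ the weights $p_J$ can be taken rational, with a common denominator $q$. Then $\prod_J (\det F_J)^{qp_J}$ is a polynomial that is invariant under the group action of~\cite{CNS} and nonzero on full spark frames. Invariant theory needs this expression to be a polynomial. The flow only involves the logarithm of its absolute value, for which real exponents do just as well.

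The authors of~\cite{CNS} also ask what happens when $\Id_d$ is replaced in the energy by a positive definite matrix $S$. With $A = 4(FF^\ast - S)$, formula~\eqref{eq:minor} still holds, but $\tr A$ becomes $\tr(AS)$ in~\eqref{eq:radial}, so the two identities no longer fit together. In fact full spark is not sufficient in that setting. Take $d = n = 2$, $\vec r = (1,1)$, and $S = \diag(\frac32,\frac12)$, which is the frame operator of the unit vectors $(\frac{\sqrt3}{2}, \pm\frac12)$. The flow from the full spark matrix $\Id_2$ stays diagonal, and a diagonal matrix with unit columns has frame operator $\Id_2 \neq S$. It would be interesting to find a comparably short argument for general $S$ under a stronger genericity assumption.

\end{document}
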